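\documentclass[onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vac}{|0\rangle}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The twenty-five classes of quantum spinor fields\\ and the quantum reconstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lounesto's scheme sorts classical spinors into six classes according to which bilinear covariants vanish. Bonora, Hoff da Silva and da Rocha began its extension to second quantization by studying the scalar and pseudoscalar of free fields. Here the classification is completed for all five covariants. It covers free fields with arbitrary expansion coefficients and, with point splitting, local interacting fields. There are exactly twenty-five classes. Six of them contain charged fields and four contain Lorentz covariant fields. All singular fields are determined. We then prove that the correlators of the point-split covariants fix a local field up to a constant phase if and only if it has at least three independent Hermitian components, as every Lorentz covariant field does. For a charged free field with particles and antiparticles, the two- and three-point functions of the normal ordered covariants suffice.
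\end{abstract}

\maketitle

\section{Introduction}

The bilinear covariants of a classical spinor serve two purposes. Their vanishing defines the six classes of Lounesto \cite{lou,fabbri}, and their values determine the spinor up to a phase \cite{taka,cra}. Bonora, Hoff da Silva and da Rocha \cite{bhr} asked what becomes of both facts after quantization. They considered free fields with arbitrary spinors as expansion coefficients, showed that singular coefficients need not give a singular field, and derived conditions for individual terms of the scalar and pseudoscalar to vanish. The classification by all five covariants was left open. So was the question whether the correlators of the covariants determine those of the field.

Related work has mostly dealt with classical spinors or with particular fields. Three classes with vanishing current were proposed in Ref.~\cite{quest}. A list of nineteen classes compatible with the Fierz identities, for modified duals, was obtained in Ref.~\cite{hidden}, and the classical inversion theorem was reconsidered for such duals in Ref.~\cite{dual}. Quantum fields with singular coefficients were built in Refs.~\cite{elko,lee,wigner}. Whether currents determine a theory is an older question, studied for free fields by Langerholc and Schroer \cite{ls}. In the algebraic approach, the field algebra can be recovered from the net of observables \cite{dr}, and a clustering state is fixed up to a gauge transformation by its restriction to the gauge invariant algebra \cite{ahkt}. The last two results start from all the observables, whereas here only the covariants are given.

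This paper treats both problems. We attach to a quantum field a real subspace $V\subset\CC^4$ and show that a covariant vanishes exactly when a certain antisymmetric form vanishes on $V$. Of the $32$ conceivable vanishing patterns, exactly $25$ occur. The dimension of $V$ then decides whether the field can be reconstructed. No perturbative expansion is used.

Sect.~\ref{s2} recalls the classical covariants, and Sect.~\ref{s3} specifies the quantum fields and defines $V$. The classification is derived in Sect.~\ref{s4} (Theorems \ref{t1}--\ref{t3}). Reconstruction is proved in Sect.~\ref{s5} for local fields (Theorem \ref{t4}) and in Sect.~\ref{s6}, at coincident points, for charged free fields (Theorem \ref{t5}). Sect.~\ref{s7} discusses the scope of the results.

\section{Classical bilinear covariants and spinor classes}\label{s2}

We use the chiral representation
\[
\gamma^\mu=\begin{pmatrix}0&\tau^\mu\\ \bar\tau^\mu&0\end{pmatrix},\qquad
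\gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\tau^\mu=(1,\vec\tau),\qquad \bar\tau^\mu=(1,-\vec\tau),
\]
where $\vec\tau$ are the Pauli matrices. With $\bar\phi=\phi^\dagger\gamma^0$, the covariants of $\phi\in\CC^4$ are
\begin{equation}\label{cov}
\sigma=\bar\phi\phi,\quad \omega=i\bar\phi\gamma_5\phi,\quad J^\mu=\bar\phi\gamma^\mu\phi,\quad
K^\mu=\bar\phi\gamma^\mu\gamma_5\phi,\quad S^{\mu\nu}=\tfrac i2\bar\phi[\gamma^\mu,\gamma^\nu]\phi .
\end{equation}
Each component has the form $h_H(\phi)=\phi^\dagger H\phi$, and the sixteen matrices $H$ are a real basis of the Hermitian $4\times4$ matrices. We label a class by its non-vanishing covariants. Lounesto's classes are then
\[
1)\ \sigma\omega\bJ\bK\bS,\qquad 2)\ \sigma\bJ\bK\bS,\qquad 3)\ \omega\bJ\bK\bS,\qquad
4)\ \bJ\bK\bS,\qquad 5)\ \bJ\bS,\qquad 6)\ \bJ\bK .
\]
A class is singular if $\sigma=\omega=0$, and regular otherwise.

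For $\xi,\eta\in\CC^2$ put
\[
(\xi;\eta)=\binom{\xi}{\epsilon\eta^*},\qquad \epsilon=i\tau^2,\qquad [\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1 .
\]
Note that $c\,(\xi;\eta)=(c\xi;c^*\eta)$. Since $\epsilon^T\tau^\mu\epsilon=(\bar\tau^\mu)^T$, the vectors $J^\mu$ and $K^\mu$ of $(\xi;\eta)$ equal $\eta^\dagger\bar\tau^\mu\eta\pm\xi^\dagger\bar\tau^\mu\xi$. Also $S^{\mu\nu}=2\,{\rm Re}\,(\eta^T\Sigma^{\mu\nu}\xi)$, where the six matrices $\Sigma^{\mu\nu}=\frac i2\epsilon^T(\tau^\mu\bar\tau^\nu-\tau^\nu\bar\tau^\mu)$ are a real basis of the complex symmetric $2\times2$ matrices. Thus
\begin{equation}\label{weyl}
\sigma+i\omega=2[\xi,\eta],\qquad \bJ\simeq\eta\eta^\dagger+\xi\xi^\dagger,\qquad
\bK\simeq\eta\eta^\dagger-\xi\xi^\dagger,\qquad \bS\simeq\xi\eta^T+\eta\xi^T ,
\end{equation}
where $\simeq$ means equality up to a fixed real linear isomorphism. We shall need a variant of the classical inversion theorem.

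\begin{lemma}\label{l1}
Two spinors with the same $\bK$ and the same $\bS$ differ by a phase.
\end{lemma}

\noindent\emph{Proof.} The matrix $\bS$ represents a product of two linear forms. If it vanishes, then $\xi=0$ or $\eta=0$. The sign of $\bK$ tells which, and $\bK$ fixes the other component up to a phase.

If $\bS\neq0$, unique factorization shows that the second spinor is $(c\xi;\eta/c)$ or $(c\eta;\xi/c)$. Let $t=|c|^2$. In the first case its $\bK$ has trace $|\eta|^2/t-t|\xi|^2$, which is strictly decreasing in $t$. Hence $t=1$ and the spinor is $c\,(\xi;\eta)$. The second case reduces to the first if $\xi$ and $\eta$ are parallel. Otherwise it is excluded, because the two values of $\bK$ differ by $(1+1/t)\xi\xi^\dagger-(1+t)\eta\eta^\dagger\neq0$. $\square$

\medskip
The quantum theory will be governed by the real antisymmetric forms
\begin{equation}\label{pol}
A_H(e,e')={\rm Im}\,(e^\dagger He')=\tfrac14\left[h_H(e-ie')-h_H(e+ie')\right],\qquad e,e'\in\CC^4 .
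\end{equation}
If $A_H(e,e')=0$ for all the components of $\bK$ and $\bS$, Lemma \ref{l1} gives $e-ie'=\exp(2i\alpha)(e+ie')$, that is, $e\sin\alpha+e'\cos\alpha=0$. Therefore
\begin{equation}\label{dep}
A_H(e,e')=0\ \text{ for all components of $\bK$ and $\bS$}\quad\Longrightarrow\quad e,e'\ \text{ are dependent over }\RR .
\end{equation}

\section{The second quantized fields to be classified}\label{s3}

We consider two families of non-zero fields. Neither is required to be Lorentz covariant.

The \emph{free fields} are those of Ref.~\cite{bhr},
\begin{equation}\label{free}
\psi(x)=\int\frac{d^3{\bf p}}{(2\pi)^3\sqrt{2E_{\bf p}}}\sum_{s=1}^N
\left(a_{{\bf p},s}\,u_s(p)\,e^{-ip\cdot x}+b^\dagger_{{\bf p},s}\,v_s(p)\,e^{ip\cdot x}\right),
\end{equation}
with mass $m\geq0$, canonical anticommutators, and arbitrary measurable, polynomially bounded coefficients. Either $a$ and $b$ are independent (charged form) or $b=a$ (neutral form). The charged form is a case of the neutral one with $2N$ species and coefficient pairs $(u_s,0)$, $(0,v_s)$. The covariants are
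\begin{equation}\label{Bfree}
B_H(x)=\;:\psi^\dagger(x)H\psi(x): .
\end{equation}

The \emph{local fields} may interact. Their components and the adjoints of these are operator valued tempered distributions on the dense domain that they generate from a vacuum $\vac$ in a Hilbert space. We assume:
\begin{enumerate}
\item[a)] translation covariance, with invariant vacuum and spectrum in the closed forward cone;
\item[b)] anticommutation of all components and adjoints at spacelike separation;
\item[c)] clustering: $\langle XY_a\rangle\to\langle X\rangle\langle Y\rangle$ for polynomials $X,Y$ in the smeared fields, when $Y$ is translated by a vector $a$ going to infinity in a spacelike direction.
\end{enumerate}
The covariants are regularized by symmetric point splitting, in the manner of Schwinger \cite{schwinger}:
\begin{equation}\label{Bloc}
B_H(x,y)=\tfrac12\left[\psi^\dagger(x)H\psi(y)+\psi^\dagger(y)H\psi(x)\right]-\text{vacuum expectation value}.
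\end{equation}
Here $(x,y)$ ranges over a fixed non-empty open set $\mathcal O$ of spacelike pairs, which may be arbitrarily small and arbitrarily close to the diagonal. For a field in both families, (\ref{Bfree}) is the coincidence limit of (\ref{Bloc}). The \emph{class} of a field is the list of its covariants that do not vanish identically as operators.

We use four standard facts \cite{sw}, none of which needs Lorentz covariance.
\begin{enumerate}
\item[F1)] Let a tempered distribution have its Fourier transform supported in a closed convex cone containing no straight line. If it vanishes on a non-empty open set, it vanishes everywhere. By a), this applies to the matrix elements of a product of $n$ fields acting on $\vac$. The cone is the set where every sum $p_k+\dots+p_n$ lies in the closed forward cone.
\item[F2)] A linear combination of components and adjoints of a local field that annihilates $\vac$ is zero. Indeed, by b) it annihilates the vectors created at spacelike distance, and F1 extends this to the whole domain.
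\item[F3)] One-point functions vanish, since b) and c) give $\langle\psi_a\rangle^2=-\langle\psi_a\rangle^2$.
\item[F4)] Fields with equal Wightman functions are unitarily equivalent on the spaces generated from their vacua.
\end{enumerate}

For a field of either family, define the \emph{value space} and the \emph{rank} by
\begin{equation}
V={\rm span}_\RR\left\{\langle\Phi|\psi(f)|\Phi\rangle\right\}\subset\CC^4,\qquad r=\dim_\RR V ,
\end{equation}
where $f$ runs over real test functions and $\Phi$ over the domain. A Hermitian operator vanishes when all its expectation values do. So $\lambda^\dagger\psi+\psi^\dagger\lambda=0$ if and only if ${\rm Re}\,(\lambda^\dagger e)=0$ for all $e\in V$: the field and $V$ obey the same real linear relations. Given a real basis $e_1,\dots,e_r$ of $V$, it follows that
\begin{equation}\label{dec}
\psi(x)=\sum_{j=1}^r e_j\,\chi_j(x),
\end{equation}
with Hermitian fields $\chi_j$ that are linearly independent over $\RR$, and hence over $\CC$.

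For the neutral form of (\ref{free}), the annihilation part of $\lambda^\dagger\psi+\psi^\dagger\lambda$ has coefficients $\lambda^\dagger u_s+v_s^\dagger\lambda$. Consequently
\begin{equation}\label{Vfree}
V={\rm span}_\RR\{u_s+v_s,\ i(u_s-v_s)\}\quad\text{(neutral form)},\qquad
V={\rm span}_\CC\{u_s,\ v_s\}\quad\text{(charged form)} .
\end{equation}
A span over momenta always means the smallest subspace containing the vectors for almost every $p$. Thus $V$, unlike the class of an individual classical spinor, can be read off equally in coordinate and in momentum space.

\section{Computing the classes of second quantized spinors}\label{s4}

\subsection{Vanishing of a bilinear covariant}

Insert (\ref{dec}) in (\ref{Bfree}) and (\ref{Bloc}). By anticommutation, only the antisymmetric part of the Hermitian matrix $e_j^\dagger He_k$ survives. With $A_{jk}=A_H(e_j,e_k)$ we find
\begin{equation}\label{BA}
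B_H(x)=i\sum_{jk}A_{jk}:\chi_j(x)\chi_k(x):\,,\qquad
B_H(x,y)=i\sum_{jk}A_{jk}\left[\chi_j(x)\chi_k(y)-\langle\chi_j(x)\chi_k(y)\rangle\right].
\end{equation}
We use the second formula to extend $B_H(x,y)$ to all pairs of points. Clearly $A=0$ implies $B_H=0$. Suppose conversely that $B_H=0$.

\begin{enumerate}
\item[1)] Let $\psi$ be free, in neutral form, and let $c_s(p)\in\CC^r$ be the coefficient of $a_{{\bf p},s}$ in $(\chi_1,\dots,\chi_r)$. The terms $aa$, $a^\dagger a$ and $a^\dagger a^\dagger$ of $B_H$ have the kernels
\[
c_s(p)^TA\,c_t(q),\qquad c_s(p)^\dagger A\,c_t(q),\qquad c_s(p)^\dagger A\,c_t(q)^* ,
\]
up to non-vanishing factors. The first and third are already odd under $(p,s)\leftrightarrow(q,t)$. The kernels are therefore matrix elements of $B_H$, between the vacuum and two-particle states or between one-particle states, and they vanish almost everywhere. By Fubini's theorem, $A$ vanishes on the span of the $c_s(p)$ and their conjugates. This span is $\CC^r$, because a functional annihilating it would be a linear relation among the $\chi_j$. Hence $A=0$.

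\item[2)] Let $\psi$ be local. By F1, $B_H(x,y)\vac=0$ for all $x,y$. Smear with real functions $f,g$ of compact support and translate $g$ to spacelike infinity. Then b), c) and F3 give
\[
0=\lim_{a\to\infty}\big\|B_H(f,g_a)\vac\big\|^2=\Big\|\sum_{jk}A_{jk}\;\chi_j(f)\vac\otimes\chi_k(g)\vac\Big\|^2 .
\]
So $A$ vanishes on the span of the vectors with components $\langle\Phi|\chi_j(f)\vac$. By F2 and the independence of the $\chi_j$, this span is $\CC^r$. Again $A=0$.
\end{enumerate}
For both families we have obtained the criterion
\begin{equation}\label{crit}
B_H=0\quad\Longleftrightarrow\quad A_H(e,e')=0\ \text{ for all }e,e'\in V .
\end{equation}
In particular, the class does not depend on $\mathcal O$, and the two definitions give the same class when both apply.

\subsection{The five covariants together}

If the quantum $\bK$ and $\bS$ both vanish, (\ref{crit}) and (\ref{dep}) give $r=1$. If $r=1$, every antisymmetric form on $V$ is zero, so all five covariants vanish. Seven of the $32$ patterns are thereby excluded.

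To realize the others, let $\kappa$ be one component of a free massive Dirac field. For constant spinors $\phi,\phi'$ put
\begin{equation}\label{ex}
\psi=\phi\,\kappa+\phi'\kappa^\dagger,\qquad\text{so that}\qquad
B_H=\left[h_H(\phi)-h_H(\phi')\right]:\kappa^\dagger\kappa: .
\end{equation}
This field is both free and local. Its class consists of the covariants on which $\phi$ and $\phi'$ disagree. The choice $\phi=\phi'\neq0$ makes all covariants vanish. With $o=(1,0)^T$ and $\iota=(0,1)^T$, Eq.~(\ref{weyl}) gives the following pairs $\phi,\phi'$.
\begin{center}
\begin{tabular}{||c|c|c||}
\hline\hline
non-vanishing among $\bJ,\bK,\bS$ & singular field & regular field\\
\hline\hline
$\bJ\bK\bS$ & $(2o;o),\ (0;0)$ & $(o;\iota),\ (0;0)$\\
$\bJ\bS$ & $(o;o),\ (0;0)$ & $(o;\iota),\ (\sqrt2\,o+\iota;\,-o-\sqrt2\,\iota)$\\
$\bJ\bK$ & $(o;0),\ (0;0)$ & $(o;\iota),\ (2\iota;o/2)$\\
$\bK\bS$ & $(2o;o),\ (o;-2o)$ & $(o;\iota),\ (i\iota;o)$\\
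$\bS$ & $(o;o),\ (o;-o)$ & $(o;\iota),\ (o;-\iota)$\\
$\bK$ & $(o;0),\ (0;o)$ & $(o;\iota),\ (\iota;o)$\\
\hline\hline
\end{tabular}
\end{center}
Now apply the chiral rotation $(\xi;\eta)\mapsto(e^{i\alpha}\xi;e^{i\alpha}\eta)$ to both spinors of a pair. It preserves $\bJ$ and $\bK$, and multiplies $\sigma+i\omega$ and the matrix representing $\bS$ by $e^{2i\alpha}$. Each entry of the last column thus yields three classes, containing $\sigma$ alone, $\omega$ alone, or both. This proves the following.

\begin{theorem}\label{t1}
Free fields and local fields each fall into exactly twenty-five classes, determined by (\ref{crit}). Twenty-four of these, eighteen regular and six singular, are all the patterns in which $\bK\neq0$ or $\bS\neq0$. In the remaining class every covariant vanishes, and it consists of the fields of rank one.
\end{theorem}

The three classes with $\bJ=0$ of Ref.~\cite{quest} are the singular entries of the last three rows. No non-zero classical spinor realizes them with the Dirac adjoint, since $J^0=\phi^\dagger\phi$, but quantum fields do. Of the nineteen classes of Ref.~\cite{hidden}, sixteen occur here, the exceptions being those numbered 1.3, 1.5 and 7. Eight patterns that the Fierz identities forbid there also occur: $\bJ\bS$, $\bK\bS$, $\bS$ and $\bK$, each accompanied by exactly one of $\sigma,\omega$. Eq.~(\ref{ex}) shows why. A quantum covariant involves a difference of classical ones, and differences need not obey quadratic identities.

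\subsection{Charge, Lorentz covariance and the Dirac equation}

\begin{enumerate}
\item[1)] Call $\psi$ \emph{charged} if $\psi\mapsto e^{i\theta}\psi$ is implemented by unitaries fixing the vacuum. Then $V$ is a complex subspace. Replacing $e'$ by $ie'$ in (\ref{crit}), we see that $B_H=0$ if and only if $e^\dagger He'=0$ on $V\times V$. By polarization, this means $h_H=0$ on $V$. Finitely many non-zero polynomials on $V$ are simultaneously non-zero on a dense open set. The class of $\psi$ is therefore the Lounesto class of a generic vector of $V$. All six classes are obtained from (\ref{ex}) with $\phi'=0$.

By (\ref{dec}), the same condition is equivalent to $\psi^\dagger(x)H\psi(y)=0$ for all $x,y$. For charged fields our classes thus agree with those defined by the unordered products of Ref.~\cite{bhr}.

\item[2)] Let $\psi$ transform as a Dirac spinor under a unitary representation of ${\rm SL}(2,\CC)$ fixing the vacuum. Then $V$ is invariant under $(\xi;\eta)\mapsto(g\xi;g\eta)$ for $g\in{\rm SL}(2,\CC)$. The real span of these $g$ is the algebra of all complex $2\times2$ matrices, so $V$ is a submodule of $\CC^2\oplus\CC^2$. Either $V=\CC^4$, which gives class 1, or
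\[
V=\{(\alpha\zeta;\beta\zeta):\zeta\in\CC^2\},\qquad(\alpha,\beta)\neq(0,0).
\]
In the latter case $e\mp ie'=(\alpha\zeta_\mp;\beta\zeta_\pm)$, where $\zeta_\pm=\zeta\pm i\zeta'$ are arbitrary. Put $D=\zeta_+\zeta_+^\dagger-\zeta_-\zeta_-^\dagger$. The differences in (\ref{pol}) are
\[
\Delta(\sigma+i\omega)=4\alpha\beta[\zeta_-,\zeta_+],\quad
\Delta\bJ\simeq(|\beta|^2-|\alpha|^2)D,\quad
\Delta\bK\simeq(|\beta|^2+|\alpha|^2)D,\quad \Delta\bS=0 .
\]
The class is $\bJ\bK$ if $\alpha\beta=0$ (Weyl), $\sigma\omega\bK$ if $|\alpha|=|\beta|$ (Majorana), and $\sigma\omega\bJ\bK$ otherwise. Each is realized by taking $\zeta$ to be a free Weyl field. The vanishing of $\bJ$ and $\bS$ for Majorana fields is of course well known.

\item[3)] Let a free field in charged form obey the Dirac equation with $m>0$. We use the fact that an affine function of the four-momentum is zero if it vanishes on a subset of positive measure of a mass shell. This follows from real analyticity and the linear independence of $1,E_{\bf p},p^1,p^2,p^3$, and it also holds for $m=0$.

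Suppose $\dim_\CC V\leq2$. Then $V$ lies in the range of a rank-two matrix $\binom XY$, with $2\times2$ blocks $X,Y$. For at least one sign, the Dirac equation gives, on a set of positive measure,
\[
0=\det(p\cdot\bar\tau\,X\mp mY)=m^2(\det X+\det Y)\mp m\tr(p\cdot\bar\tau\,X\,{\rm adj}\,Y).
\]
Hence $X\,{\rm adj}\,Y=0$ and $\det X+\det Y=0$, so that $\det X=\det Y=0$. The entries of $X\,{\rm adj}\,Y$ are, up to sign, the other four $2\times2$ minors of $\binom XY$. All six minors vanish, a contradiction. Thus $\dim_\CC V\geq3$. The Hermitian forms $\sigma$ and $\omega$ have signature $(2,2)$, so neither vanishes on $V$.
\end{enumerate}
These three cases are collected in the next statement.

\begin{theorem}\label{t2}
Charged fields occupy exactly the six Lounesto classes. Lorentz covariant fields have rank $4$ or $8$, and occupy exactly the four classes $\sigma\omega\bJ\bK\bS$, $\sigma\omega\bJ\bK$, $\sigma\omega\bK$ and $\bJ\bK$. A free field in charged form that obeys the massive Dirac equation is in class 1, whatever the classes of its coefficients.
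\end{theorem}

\subsection{Scalar and pseudoscalar covariants}

We now solve the conditions $\sigma=\omega=0$, which were the main subject of Ref.~\cite{bhr}. For $e=(\xi;\eta)$ and $e'=(\xi';\eta')$ we have $e\mp ie'=(\xi\mp i\xi';\eta\pm i\eta')$. Eqs.~(\ref{weyl}) and (\ref{pol}) give
\begin{equation}\label{symp}
A_\sigma(e,e')+iA_\omega(e,e')=i\left([\xi,\eta']+[\eta,\xi']\right).
\end{equation}
This is a complex symplectic form in the coordinates $(\xi,\eta)\in\CC^2\oplus\CC^2$. Let $\widetilde V$ be the complex span of $V$ in these coordinates. By (\ref{crit}), the field is singular exactly when $\widetilde V$ is isotropic, that is, contained in a Lagrangian plane $\Lambda$.

\begin{enumerate}
\item[1)] If $\Lambda$ meets $\{\xi=0\}$ trivially, it is a graph $\eta=T\xi$. Since $[\xi,T\xi']+[T\xi,\xi']=(\tr T)[\xi,\xi']$, the graph is Lagrangian if and only if $\tr T=0$. The same holds with $\xi$ and $\eta$ exchanged.
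\item[2)] Otherwise $\Lambda$ is spanned by vectors $(\zeta;0)$ and $(0;\zeta')$. It is Lagrangian if and only if $\zeta$ and $\zeta'$ are parallel. Every line in $\CC^2$ is the kernel of $k\cdot\bar\tau$ for a real null vector $k\neq0$. Moreover, $k_\mu\gamma^\mu(\xi;\eta)=0$ says that both $\xi$ and $\eta$ lie in this kernel. So these planes are the kernels of the matrices $k_\mu\gamma^\mu$.
\item[3)] For a charged field, $\widetilde V$ is invariant under $(\xi,\eta)\mapsto(i\xi,-i\eta)$. It therefore splits as $X\oplus Y$ with $X,Y\subset\CC^2$, and isotropy reads $[X,Y]=0$. Either one summand is zero, or $X=Y$ is a line.
\end{enumerate}
Since the field obeys the same linear relations as $V$, we conclude as follows.

\begin{theorem}\label{t3}
A free or local field $\psi=(\xi;\eta)$ is singular if and only if
\[
\eta=T\xi,\qquad\text{or}\qquad\xi=T\eta,\qquad\text{or}\qquad k_\mu\gamma^\mu\psi=0,
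\]
for a constant traceless matrix $T$ or a constant real null vector $k\neq0$. A charged field is singular if and only if $\gamma_5\psi=\pm\psi$ or $k_\mu\gamma^\mu\psi=0$.
\end{theorem}

For example, the four Elko spinors \cite{elko} are singular but span $\CC^4$. By (\ref{Vfree}), the charged field built on them is in class 1 with respect to the Dirac adjoint. In the other direction, (\ref{ex}) with $\phi=(o;\iota)$ and $\phi'=(2o;\iota/2)$ is a singular field whose non-zero coefficients are all regular.

\section{Correlators and the quantum reconstruction theorem}\label{s5}

We first need a counterpart of the classical inversion theorem for the forms $A_H$.

\begin{lemma}\label{l2}
Let $L,L':\RR^n\to\CC^4$ be real linear maps with $A_H(Lx,Ly)=A_H(L'x,L'y)$ for all $H,x,y$. If $L$ has real rank at least three, then $L'=e^{i\theta}L$.
\end{lemma}

\noindent\emph{Proof.} View $L,L'$ as complex $4\times n$ matrices. The antisymmetric parts of $L^\dagger HL$ and $L'^\dagger HL'$ agree for Hermitian $H$, and so for every complex $H$. Put $w_\mu=L^T\mu$ and $w'_\mu=L'^T\mu$ for $\mu\in\CC^4$. Taking $H=\lambda^*\mu^T$ gives
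\begin{equation}\label{wedge}
w_\lambda^*\wedge w_\mu=w_\lambda'^{\,*}\wedge w'_\mu .
\end{equation}
Let $U=\{w_\mu\}$, and let $U^*$ be its complex conjugate. The dimension of $U+U^*$ is the real rank of $L$. So either $\dim U\geq3$, or $\dim U=2$ and $U\neq U^*$. In both cases, for generic $\mu$ there are $\lambda_1,\lambda_2$ such that $w_\mu,w^*_{\lambda_1},w^*_{\lambda_2}$ are independent. By (\ref{wedge}), $w'_\mu$ lies in both planes ${\rm span}(w_\mu,w^*_{\lambda_i})$. Hence $w'_\mu=c_\mu w_\mu$.

By continuity $w'_\mu\wedge w_\mu=0$ for all $\mu$. Polarizing, we get $(c_\mu-c_\nu)\,w_\mu\wedge w_\nu=0$ for generic $\mu,\nu$. As $\dim U\geq2$, the factor $c_\mu$ is constant on a dense set. Thus $L'=cL$, and (\ref{wedge}) gives $|c|=1$. $\square$

\medskip
Let $\psi$ and $\psi'$ be local fields, with $\psi$ of rank $r\geq3$. Assume that
\begin{equation}\label{hyp}
\langle B_{H_1}(x_1,y_1)\cdots B_{H_n}(x_n,y_n)\rangle=\langle B'_{H_1}(x_1,y_1)\cdots B'_{H_n}(x_n,y_n)\rangle
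\end{equation}
on $\mathcal O^n$, for all $n$ and all $H_i$. Identify $\CC^4$ with $\RR^8$, and let $\chi_1,\dots,\chi_8$ now be the real and imaginary parts of the components of $\psi$. Eq.~(\ref{BA}) holds with $A_H$ regarded as a real antisymmetric $8\times8$ matrix. The Wightman tensors
\[
W_n(f_1,\dots,f_n)_{j_1\dots j_n}=\langle\chi_{j_1}(f_1)\cdots\chi_{j_n}(f_n)\rangle
\]
lie in the complexification of $V^{\otimes n}$. It suffices to consider test functions of compact support. We shall recover these tensors from their contractions along graphs, a device familiar in invariant theory \cite{procesi,schrijver}.

\begin{enumerate}
\item[1)] \emph{Continuation.} By (\ref{BA}), each side of (\ref{hyp}) is a sum of products of Wightman functions in disjoint sets of variables, each set keeping its original order. Every such product has Fourier support in the cone of F1 for the sequence $x_1,y_1,\dots,x_n,y_n$. Therefore (\ref{hyp}) holds at all points.

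\item[2)] \emph{Networks.} Take a finite graph in which no edge joins a vertex to itself; multiple edges are allowed. At each vertex of valence $n$ place a smeared tensor $W_n$, with its legs assigned to the incident edges in any order. Orient each edge and contract its two legs with an $8\times8$ matrix. Call the resulting number a network. We claim that networks whose edges carry matrices $A_H$ are the same for $\psi$ and $\psi'$.

Order the edges, and take in (\ref{hyp}) one covariant for each edge, smeared with the test functions of its two legs. Translate the test functions belonging to one vertex to spacelike infinity, and repeat for each vertex in turn. The subtracted constants in (\ref{BA}) tend to zero by c) and F3, because the ends of an edge belong to different vertices. By b) and c), the remaining term tends to the network, times a power of $i$ and a sign that are the same for both fields. This proves the claim when the legs at each vertex follow the order of the edges.

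Now permute the legs at one vertex, keeping the other vertices fixed. As a distribution in the points of that vertex, the difference of the two new networks is a linear combination of components of $W_n$ and $W_n'$. At mutually spacelike points it equals, up to sign, the previous difference, which is zero. By F1 it vanishes everywhere. Treating the vertices one at a time proves the claim.

\item[3)] \emph{Alignment of the value spaces.} For finitely many real test functions $f_l$, define
\[
G=\tfrac12\sum_l\left[W_2(f_l,f_l)+W_2(f_l,f_l)^T\right],
\]
and define $G'$ with the same functions. These matrices are real and symmetric, and $\lambda^TG\lambda=\sum_l\|\lambda\cdot\chi(f_l)\vac\|^2$ for $\lambda\in\RR^8$. By F2, the $f_l$ can be chosen so that $G$ and $G'$ have ranges $V$ and $V'$. Let $R=G^{1/2}$ and $R'=G'^{1/2}$.

Networks on cycles give
\[
\tr(GA_{H_1}\cdots GA_{H_n})=\tr(G'A_{H_1}\cdots G'A_{H_n})
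\]
for $n\geq2$, and both sides vanish for $n=1$. So the two families of antisymmetric matrices $RA_HR$ and $R'A_HR'$ have the same traces of all words. The traces of words in real matrices and their transposes generate the polynomial invariants of simultaneous orthogonal conjugation \cite{procesi}, and the invariants of a compact group separate its orbits. Hence there is $O\in{\rm O}(8)$ with
\[
(R'O)^TA_H(R'O)=R^TA_HR\qquad\text{for all }H .
\]
Lemma \ref{l2} gives $R'O=e^{i\theta}R$. Replace $\psi'$ by $e^{-i\theta}\psi'$, which leaves its covariants unchanged. Since $G'=(R'O)(R'O)^T$, after this replacement $G'=G$ and $V'=V$.

\item[4)] \emph{More general edges.} For an edge matrix $M$, let $\widehat M$ be the restriction of $RMR$ to $V$. A network depends on $M$ only through $\widehat M$, because $R$ is invertible on $V$. Let $\mathcal A$ be the real algebra generated by the $\widehat A_H$. Inserting the common matrix $G$ along an edge amounts to adding vertices of valence two. It produces the edge matrices $M=A_{H_1}GA_{H_2}\cdots GA_{H_n}$, for which $\widehat M=\widehat A_{H_1}\cdots\widehat A_{H_n}$. By linearity, the networks of the two fields agree whenever all edges have $\widehat M\in\mathcal A$.

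The algebra $\mathcal A$ is closed under transposition, and by (\ref{dep}) it annihilates no non-zero vector of $V$. It therefore equals its double commutant. If $O$ is an orthogonal element of the commutant, Lemma \ref{l2} applies to $R|_V$ and $RO$, and gives $RO=e^{i\alpha}R|_V$. Consequently $O^T\widehat MO=\widehat M$ for every real bilinear form $M$ invariant under phase rotations.

The commutant is spanned by its orthogonal elements. Indeed, a symmetric element is a combination of the identity and the reflections in its eigenspaces, and an antisymmetric element $Z$ is the derivative of $\exp(tZ)$. Thus $\widehat M\in\mathcal A$ for every phase invariant $M$. This includes the real and imaginary parts of $M(e,e')=e_a^*e'_b$. Taking complex combinations, we may use edges that select any component $\psi_a^\dagger$ at one end and any component $\psi_b$ at the other.

\item[5)] \emph{The remaining phase.} This step is an elementary version, for the group U(1), of the uniqueness of clustering extensions \cite{ahkt}. For a monomial $X$ in the smeared $\psi_a$ and $\psi_a^\dagger$, let $X'$ be the same monomial in the primed field. Let $q(X)$ be the number of factors $\psi$ minus the number of factors $\psi^\dagger$. Item 4) gives
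\begin{equation}\label{prod}
\langle X_1\rangle\cdots\langle X_k\rangle=\langle X'_1\rangle\cdots\langle X'_k\rangle
\end{equation}
whenever the factors $\psi$ can be paired with the factors $\psi^\dagger$ with no pair inside a single monomial. Pairing $X$ with $X^\dagger$ shows that $|\langle X\rangle|=|\langle X'\rangle|$.

By F2 there is $Y=\psi_a(f)^\dagger\psi_a(f)$ with $\langle Y\rangle>0$, and positivity gives $\langle Y'\rangle=\langle Y\rangle$. A pair inside one monomial can be rerouted through an additional vertex $Y$, whose contribution cancels. Hence (\ref{prod}) holds whenever $\sum_iq(X_i)=0$.

For $\langle X\rangle\neq0$, let $c(X)=\langle X'\rangle/\langle X\rangle$. This is a phase, and $c(X^\dagger)=c(X)^{-1}$. By (\ref{prod}), the assignment $\sum_iq(X_i)\mapsto\prod_ic(X_i)$ is a well defined character of a subgroup of $\mathbb Z$. It has the form $q\mapsto e^{iq\theta}$. Therefore $\langle X'\rangle=e^{iq(X)\theta}\langle X\rangle$ for all $X$, and by F4 the field $\psi'$ is unitarily equivalent to $e^{i\theta}\psi$.

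\item[6)] \emph{Ranks one and two.} The assumption $r\geq3$ cannot be dropped. For $t>0$, put $\psi_t=t\psi$ if $r=1$, and $\psi_t=te_1\chi_1+t^{-1}e_2\chi_2$, in the notation of (\ref{dec}), if $r=2$. By (\ref{BA}), the covariants do not depend on $t$. Yet for suitable $f$ the phase invariant quantity $\sum_a\|\psi_{t,a}(f)\vac\|^2$ is unbounded as $t\to\infty$.
\end{enumerate}
We have proved the quantum reconstruction theorem.

\begin{theorem}\label{t4}
The correlators of the covariants (\ref{Bloc}) on $\mathcal O$ determine a local field among all local fields, up to unitary equivalence and a constant phase, if and only if its rank is at least three. In particular, they determine every Lorentz covariant local field, whether free or interacting, charged or neutral.
\end{theorem}

\section{Reconstruction from normal ordered covariants}\label{s6}

For the charged form of (\ref{free}), neither point splitting nor locality is needed. By Wick's theorem, the field is determined by $\langle\psi_a(x)\psi_b^\dagger(x')\rangle$ and $\langle\psi_a^\dagger(x)\psi_b(x')\rangle$. Their analytic continuations to $x-x'=-iy$, with $y$ in the open forward cone, are the positive semidefinite matrices
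\[
P_{ab}(y)=\int\frac{d^3{\bf p}\;e^{-p\cdot y}}{(2\pi)^3\,2E_{\bf p}}\sum_su_{sa}u_{sb}^*,\qquad
Q_{ab}(y)=\int\frac{d^3{\bf p}\;e^{-p\cdot y}}{(2\pi)^3\,2E_{\bf p}}\sum_sv_{sa}^*v_{sb} .
\]
Assume that the field has both particles and antiparticles, meaning that $P$ and $Q$ are non-zero. Let $\psi'$ be another field in charged form, of mass $m'$, whose covariants have the same two- and three-point functions. These correlators are boundary values of analytic functions, so their continuations also agree.

\begin{enumerate}
\item[1)] Complex combinations of the covariants give all the operators $N_{ab}=\;:\psi_a^\dagger\psi_b:$. The continuation of $\langle N_{ab}(x)N_{cd}(x')\rangle$ is $Q_{ad}(y)P_{bc}(y)$. Equality of these tensor products implies
\begin{equation}\label{scale}
P'(y)=F(y)P(y),\qquad Q'(y)=Q(y)/F(y),
\end{equation}
where $F=\tr P'/\tr P$ is positive and continuous.

\item[2)] Choose $\kappa=\sum_a\lambda_a\psi_a$ such that $P_\lambda=\sum\lambda_aP_{ab}\lambda_b^*$ and $Q_\lambda=\sum\lambda_a^*Q_{ab}\lambda_b$ are strictly positive. This only excludes two proper subspaces of vectors $\lambda$. By Wick's theorem, the continued three-point function of $:\kappa^\dagger\kappa:$ is $T_+-T_-$, where
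\[
T_+=P_\lambda(y_1)P_\lambda(y_2)Q_\lambda(y_1+y_2),\qquad T_-=Q_\lambda(y_1)Q_\lambda(y_2)P_\lambda(y_1+y_2).
\]
For the primed field it is $tT_+-T_-/t$, with $t=F(y_1)F(y_2)/F(y_1+y_2)$. This expression is strictly increasing in $t>0$, so $t=1$. Thus $\log F$ is additive and continuous, and $F(y)=e^{-k\cdot y}$ for a real vector $k$. The factor $F$ is the analogue of the conjugation freedom in the kernel of a determinantal point process \cite{stevens}.

\item[3)] The functions $\tr P$ and $\tr P'$ are Laplace transforms of measures on the two mass shells. By uniqueness of the Laplace transform, the second measure is the translate of the first by $k$. Hence $2p\cdot k+k^2+m^2-m'^2=0$ on a subset of positive measure of the shell $p^2=m^2$. As noted in Sect.~\ref{s4}, such an affine function is zero. So $k=0$ and $m=m'$, and (\ref{scale}) gives $P'=P$ and $Q'=Q$.
\end{enumerate}
The outcome is the following.

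\begin{theorem}\label{t5}
Among the free fields in charged form, a field with both particles and antiparticles is determined by the two- and three-point functions of its normal ordered covariants. These fix its mass and all its Wightman functions, whatever the expansion coefficients.
\end{theorem}

Two-point functions alone do not suffice, since they are unchanged by $(u_s,v_s)\mapsto(tu_s,v_s/t)$. Both particles and antiparticles are needed as well: if $P$ or $Q$ vanishes, every covariant annihilates the vacuum and all their correlators are zero.

\section{Conclusions}\label{s7}

The class of a quantum spinor field depends only on its value space, and the only constraint among the five covariants is that $\bK=\bS=0$ forces the other three to vanish. This leaves twenty-five classes. Lounesto's six are the ones that contain charged fields, and all but four classes require a field that does not transform covariantly as a Dirac spinor. The term-by-term conditions of Ref.~\cite{bhr} for singular fields are replaced by the necessary and sufficient linear equations of Theorem \ref{t3}. The reconstruction question raised there has a positive answer for local fields of rank at least three, and a negative one for ranks one and two.

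The results assume a positive definite Hilbert space and the Dirac adjoint. They do not cover modified duals, or gauge dependent fields in an indefinite metric. For interacting fields they concern the point-split covariants at arbitrarily small separation. We make no claim about renormalized coincidence limits, whose existence is not guaranteed by assumptions a)--c). At coincident points the classification has been proved for all free fields, but reconstruction only for the charged form, and the neutral case remains open.

\end{document}
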